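# Coarse Sections of Surface Diffeomorphism Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mapping class group of a closed surface of genus at least 2 cannot be realised by homeomorphisms. We prove that it can be realised by diffeomorphisms up to an error of bounded fragmentation norm, with a bound independent of the genus. We then solve the extension problem for invariant quasimorphisms on surface diffeomorphism and homeomorphism groups. Every invariant homogeneous quasimorphism on the identity component extends to the whole group, with no increase of the defect.

**Contents**

§0. Introduction
§1. Fragmentation of Surface Homeomorphisms
§2. Homeomorphisms and Filling Laminations
§3. Coarse Sections over the Mapping Class Group
§4. Applications to Invariant Quasimorphisms

## §0. Introduction

Let $\Sigma$ be a closed, connected, oriented surface of genus at least 2, and let $r\in\{0,\infty\}$. Write $\mathrm{Diff}^r(\Sigma)$ for the group of all $C^r$ diffeomorphisms of $\Sigma$, so that $\mathrm{Diff}^0=\mathrm{Homeo}$, and write $N=\mathrm{Diff}^r_0(\Sigma)$ for its identity component. There is an exact sequence

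$$1\to N\to \mathrm{Diff}^r(\Sigma)\to \mathrm{Mod}(\Sigma)\to 1, \tag{0.1}$$

where $\mathrm{Mod}(\Sigma)$ is the extended mapping class group.

The sequence (0.1) does not split. For $r=\infty$ and large genus this is due to Morita, whose argument also excludes splittings over subgroups of finite index (cf. [Morita]). For homeomorphisms it is proved in [Markovic] and [Markovic-Šarić]. See [Mann-Tshishiku] for a survey.

The failure of a set-theoretic section to be a homomorphism can be measured by the *fragmentation norm*. For $x\in N$, this is the least number $\|x\|$ of $C^r$ diffeomorphisms, each supported in a disc, whose product is $x$. Bowden, Hensel and Webb proved that this norm is unbounded, by constructing unbounded quasimorphisms on $N$ (cf. [Bowden-Hensel-Webb]).

A *quasimorphism* on a group $H$ is a function $f:H\to\mathbb R$ whose *defect*

$$D(f)=\sup_{x,y\in H}|f(x)+f(y)-f(xy)|$$

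is finite. It is *homogeneous* if $f(x^n)=nf(x)$ for all $x\in H$ and $n\in\mathbb Z$. We write $Q(H)$ for the space of homogeneous quasimorphisms. Its elements are invariant under conjugation. Hence, if $N$ is normal in a group $G$, restriction maps $Q(G)$ to the subspace $Q(N)^G$ of $G$-invariant elements of $Q(N)$.

**The Extension Problem for Invariant Quasimorphisms.** *Is the restriction map $Q(G)\to Q(N)^G$ surjective?*

The answer can be negative for groups of surface diffeomorphisms: Py's Calabi quasimorphism does not extend from the Hamiltonian group to the identity component of the symplectomorphism group (cf. [Kawasaki-Kimura]). The answer is positive if $G\to G/N$ splits over a subgroup of finite index (cf. [KKMM]). It is also positive if $H^2(G/N;\mathbb R)$ and the bounded cohomology group $H^3_b(G/N;\mathbb R)$ both vanish (cf. [KKMMM]). The case of the Torelli group inside the mapping class group was recently settled in [KKMMM1].

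These criteria do not settle the problem for (0.1). Morita's theorem obstructs the first one, and $H^3_b(\mathrm{Mod}(\Sigma);\mathbb R)$ is infinite dimensional (cf. [Frigerio-Pozzetti-Sisto]). To our knowledge, this case has remained open.

In §1 we collect some facts on fragmentation. In §2 we study homeomorphisms which respect one or two geodesic laminations. In §3 we deduce that (0.1) splits up to a bounded error (cf. Theorem 3.1.1).

**Theorem A.** *There is a set-theoretic section $s:\mathrm{Mod}(\Sigma)\to\mathrm{Diff}^r(\Sigma)$ such that*

$$\|s(a)s(b)s(ab)^{-1}\|\le 18\qquad\text{for all }a,b\in\mathrm{Mod}(\Sigma).$$

Along a surface relation, the errors need not accumulate (cf. Theorem 3.2.1).

**Theorem B.** *Let $a_1,b_1,\dots,a_h,b_h\in\mathrm{Mod}(\Sigma)$ satisfy $\prod_i[a_i,b_i]=1$. Then they have representatives $A_i,B_i\in\mathrm{Diff}^r(\Sigma)$ with $\|\prod_i[A_i,B_i]\|\le 6$.*

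Whether 6 can be replaced by 0 is the question whether every surface bundle over a surface is flat (cf. [Kotschick-Morita]). We do not answer that question.

In §4 we prove our main result, which solves the extension problem for (0.1) and for its restriction to every subgroup of $\mathrm{Mod}(\Sigma)$ (cf. Theorem 4.1.2).

**Theorem C.** *Let $\Gamma$ be any subgroup of $\mathrm{Mod}(\Sigma)$, and let $G$ be its preimage in $\mathrm{Diff}^r(\Sigma)$. Every $f\in Q(N)^G$ is the restriction of a quasimorphism on $G$ of defect exactly $D(f)$, and of a homogeneous quasimorphism on $G$ of defect at most $2D(f)$. In particular, the sequence*

$$0\to Q(\Gamma)\to Q(G)\to Q(N)^G\to 0$$

*is exact.*

Finally, we show that there are many quasimorphisms to extend, and we draw two consequences (cf. 4.2 and 4.3). Here $\mathrm{scl}_{G,N}$ is the stable word length with respect to the mixed commutators $[g,x]$, where $g\in G$ and $x\in N$.

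**Theorem D.** *In the situation of Theorem C the following hold.*

*(i) The space $Q(N)^G$ is infinite dimensional.*

*(ii) We have $\mathrm{scl}_G(x)\le \mathrm{scl}_{G,N}(x)\le 2\,\mathrm{scl}_G(x)$ for all $x\in N$.*

*(iii) If $r=0$, then $H^2_b(G;\mathbb R)\to H^2_b(N;\mathbb R)^G$ is surjective and $H^3_b(\Gamma;\mathbb R)\to H^3_b(G;\mathbb R)$ is injective.*

## §1. Fragmentation of Surface Homeomorphisms

The constructions of §2 produce homeomorphisms. In this section we explain how to convert them into bounds for the smooth fragmentation norm. The group $\mathrm{Homeo}(\Sigma)$ carries the uniform topology.

### 1.1

A homeomorphism is *supported in a disc* if its support is a compact subset of an open set homeomorphic to $\mathbb R^2$. This property is invariant under conjugation and inversion. Finitely many disjoint smooth closed discs lie in a single disc. Hence a homeomorphism with compact support in a finite disjoint union of open discs is supported in a disc.

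**Definition 1.1.1.** Let $\mathcal P_k\subset\mathrm{Homeo}(\Sigma)$ be the closure of the set of products of $k$ homeomorphisms supported in discs.

The set $\mathcal P_k$ is invariant under conjugation and inversion, and $\mathcal P_k\mathcal P_l\subset\mathcal P_{k+l}$.

**Lemma 1.1.2.** *Let $K\subset\Sigma$ be a finite piecewise smooth graph without loop edges, whose complementary regions are open discs. Let $x$ be an orientation-preserving homeomorphism which fixes every vertex and preserves every edge of $K$. Then $x\in\mathcal P_2$.*

*Proof.* Let $y$ be a homeomorphism of the closed unit disc which fixes the boundary pointwise. For $0<t<1$, put $y_t(z)=ty(z/t)$ if $|z|\le t$, and $y_t(z)=z$ otherwise. Then $y_t$ has compact support in the open disc, and $y_t\to y$ uniformly as $t\to1$.

For each edge $e$ choose a closed disc $R_e$ having $e$ as a diameter, so that distinct discs meet only at vertices of $K$. Extend $x|_e$ to a homeomorphism of $R_e$ fixing $\partial R_e$ pointwise. These extensions define a homeomorphism $x_1$ of $\Sigma$ which agrees with $x$ on $K$. By the first paragraph, $x_1\in\mathcal P_1$.

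The map $x_1^{-1}x$ fixes $K$ pointwise and preserves each side of each edge. Cutting $\Sigma$ along $K$ gives finitely many closed discs, on which it induces homeomorphisms fixing the boundary pointwise. Hence $x_1^{-1}x\in\mathcal P_1$ as well. ∎

### 1.2

We use two classical results.

**(EK)** Let $A\subset U$ and $B\subset V$ be subsets of $\Sigma$, with $A,B$ compact and $U,V$ open. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If a homeomorphism $x$ is $\delta$-close to the identity and is the identity on $V$, then there is a homeomorphism $y$ which is $\varepsilon$-close to the identity, has compact support in $U$, agrees with $x$ on $A$, and is the identity on $B$ (cf. [Edwards-Kirby], Theorem 5.1).

**(S)** A homeomorphism of $\Sigma$ which is a smooth embedding near a closed set $C$, possibly empty, is a uniform limit of smooth diffeomorphisms which agree with it on $C$. This is the smoothing theorem for surface homeomorphisms (cf. [Munkres]).

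Statement (EK) remains true with $x$ and $y$ smooth. Indeed, apply it to compact neighbourhoods of $A$ and $B$. Then apply (S) relative to $A\cup B\cup(\Sigma\setminus U')$, where $U'$ is an open neighbourhood of the support of $y$ with closure in $U$.

The next lemma is standard; compare the appendix of [Bowden-Hensel-Webb]. We include the proof to obtain the constants.

**Lemma 1.2.1.** *(i) There is an open neighbourhood $\mathcal U$ of the identity in $\mathrm{Homeo}(\Sigma)$ such that, for both values of $r$, every $x\in\mathcal U\cap\mathrm{Diff}^r(\Sigma)$ satisfies $\|x\|\le3$. In particular $\mathcal U\subset\mathcal P_3$.*

*(ii) The set $\mathcal P_k$ has an open neighbourhood $\mathcal W_k$ in $\mathrm{Homeo}(\Sigma)$ such that every $x\in\mathcal W_k\cap\mathrm{Diff}^r(\Sigma)$ satisfies $\|x\|\le k+3$.*

*Proof.* In a handle decomposition of $\Sigma$, the handles of each index lie in a single disc. So $\Sigma=A_1\cup A_2\cup A_3$, where $A_i$ is a compact subset of an open disc $U_i$. Let $A_1'\subset U_1$ be a compact neighbourhood of $A_1$.

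Let $x\in\mathrm{Diff}^r(\Sigma)$ be close to the identity. By (EK) there is $y_1\in\mathrm{Diff}^r(\Sigma)$, close to the identity and supported in $U_1$, which agrees with $x$ on $A_1'$. Apply (EK) to $y_1^{-1}x$, with $A=A_2$, $B=A_1$ and $V=\operatorname{int}A_1'$. We obtain $y_2\in\mathrm{Diff}^r(\Sigma)$, supported in $U_2$, such that $y_2^{-1}y_1^{-1}x$ is the identity on $A_1\cup A_2$. This last map is supported in $A_3$, which proves (i).

Let $\mathcal S_k$ be the set of products of $k$ smooth diffeomorphisms supported in discs. By (S), it is dense in $\mathcal P_k$. Hence $\mathcal W_k=\mathcal S_k\,\mathcal U$ satisfies (ii). ∎

## §2. Homeomorphisms and Filling Laminations

Fix a hyperbolic structure $\Sigma=\mathbb H/\Pi$. For the basic properties of geodesic laminations we refer to [Casson-Bleiler]. We write $\tilde\lambda\subset\mathbb H$ for the preimage of a lamination $\lambda$.

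### 2.1

**Definition 2.1.1 (Filling Laminations).** We call a geodesic lamination *filling* if it is minimal and its complementary regions are ideal polygons with finitely many sides.

The stable and unstable laminations of a pseudo-Anosov class are two distinct examples. A filling lamination has finitely many complementary regions, uncountably many leaves, and no closed leaf. Each of its half-leaves is dense in it.

Let $a\in\mathrm{Mod}(\Sigma)$. A lift to $\mathbb H$ of a representative of $a$ extends to a homeomorphism $\phi$ of $\partial\mathbb H$, and $\phi$ acts on geodesics through their endpoints. We write $a\lambda$ for the geodesic lamination whose lifted leaves are the geodesics $\phi(\ell)$, for $\ell$ a leaf of $\tilde\lambda$. This defines an action of $\mathrm{Mod}(\Sigma)$ on the set of filling laminations.

**Lemma 2.1.2.** *Let $\lambda\ne\mu$ be filling laminations.*

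*(i) No leaf of $\tilde\lambda$ shares an endpoint with a leaf of $\tilde\mu$.*

*(ii) There is $L>0$ such that every geodesic segment of length $L$ crosses $\tilde\lambda$ or $\tilde\mu$ transversely.*

*Proof.* Asymptotic half-leaves have the same accumulation set in $\Sigma$. A common endpoint would therefore give $\lambda=\mu$, which proves (i).

If (ii) fails, then by cocompactness some complete geodesic crosses neither lamination transversely. It is a leaf of $\tilde\lambda$ or a diagonal of a complementary polygon, so its endpoints are endpoints of leaves of $\tilde\lambda$. The same holds for $\tilde\mu$. This contradicts (i). ∎

### 2.2

We now show that a mapping class can be made to respect any two filling laminations. For the stable and unstable laminations of the class itself, this is done in [Casson-Bleiler], Chapter 6, and we adapt that construction.

**Proposition 2.2.1 (Straightening of Pairs).** *Let $a\in\mathrm{Mod}(\Sigma)$, and let $\lambda,\mu$ be filling laminations. There is a homeomorphism $g$ in the class $a$ with $g(\lambda)=a\lambda$ and $g(\mu)=a\mu$.*

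*Proof.* If $\lambda=\mu$, replace $\mu$ by a different filling lamination. Thus we may assume $\lambda\ne\mu$. Let $\phi$ be as in 2.1.

*Cells.* A *stratum* of $\tilde\lambda$ is a leaf or an open complementary polygon. A *cell* is a non-empty intersection of a stratum of $\tilde\lambda$ with a stratum of $\tilde\mu$. The cells are convex and partition $\mathbb H$. By Lemma 2.1.2 they have diameter at most $L$. A cell is therefore a point (a *vertex*), an open segment joining two vertices (an *edge*), or the interior of a compact convex polygon (a *face*). The sides of a face are edges, and they lie alternately in $\tilde\lambda$ and in $\tilde\mu$.

Only finitely many $\Pi$-orbits of faces are not quadrilaterals. Indeed, such a face has edges on three distinct sides of the complementary polygon $P$ of $\tilde\lambda$ which contains it. Two faces in $P$ are separated by a leaf of $\tilde\mu$, and this leaf crosses at most two sides of $P$. So each triple of sides of $P$ occurs for at most one face.

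The map $\phi$ takes strata to strata, if these are described by their ideal vertices. A stratum of $\tilde\lambda$ meets a stratum of $\tilde\mu$ if and only if their sets of ideal vertices are linked in $\partial\mathbb H$. Hence $\phi$ induces a bijection from the cells of $(\lambda,\mu)$ to the cells of $(a\lambda,a\mu)$, which preserves dimension and incidence. We write $p'$ for the vertex corresponding to a vertex $p$.

*Definition of the map.* We use the hyperboloid model, and write $[z]\in\mathbb H$ for the normalisation of a future timelike vector $z$. Consider a quadrilateral face bounded by leaves $\ell_0,\ell_1$ of $\tilde\lambda$ and $m_0,m_1$ of $\tilde\mu$. Put $p_{ij}=\ell_i\cap m_j$, and

$$\beta(u,v)=\big[(1-u)(1-v)p_{00}+u(1-v)p_{10}+(1-u)v\,p_{01}+uv\,p_{11}\big].$$

For fixed $u$, this parametrises a segment joining two opposite sides of the face, and both endpoints move strictly monotonically with $u$. By convexity, $\beta$ is a homeomorphism from $[0,1]^2$ onto the closed face. Define $\beta'$ in the same way from the points $p'_{ij}$, and set

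$$\tilde g(\beta(u,v))=\beta'(u,v). \tag{2.1}$$

We use the same formula on edges and vertices, by allowing $\ell_0=\ell_1$ or $m_0=m_1$. These definitions are compatible on boundaries of cells.

For the remaining faces, choose one in each $\Pi$-orbit, extend the boundary map to a homeomorphism onto the corresponding face, and extend equivariantly. We obtain a bijection $\tilde g$ of $\mathbb H$ which is continuous on each closed cell. It is equivariant for the automorphism of $\Pi$ induced by $\phi$.

*Continuity.* Let $x_n\to x$. It suffices to prove $\tilde g(x_n)\to\tilde g(x)$ along a subsequence. The faces which are not quadrilaterals form a locally finite family. We may therefore assume $x_n=\beta_n(u_n,v_n)$, where $\beta_n$ describes a vertex, an edge or a quadrilateral face, with leaves $\ell_i^n$ and $m_j^n$.

Since cells have bounded diameter, we may also assume that

$$\ell_i^n\to\ell_i,\qquad m_j^n\to m_j,\qquad p^n_{ij}\to p_{ij}=\ell_i\cap m_j,\qquad (u_n,v_n)\to(u,v).$$

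By continuity of $\phi$ we have $(p_{ij}^n)'\to p'_{ij}$. Hence $x=\beta(u,v)$ and $\tilde g(x_n)\to\beta'(u,v)$, where $\beta$ and $\beta'$ are formed from the limit points.

Suppose $\ell_0\neq\ell_1$. Then the open segment $(p_{0j},p_{1j})\subset m_j$ misses $\tilde\lambda$: an intersection would be transverse, so it would persist for the edges $(p_{0j}^n,p_{1j}^n)$. The analogous statement holds if $m_0\ne m_1$. It follows that the convex hull of the $p_{ij}$ is the closure of a cell. So (2.1) applies to it, and $\beta'(u,v)=\tilde g(x)$.

Thus $\tilde g$ descends to a continuous bijection $g$ of $\Sigma$, which is a homeomorphism by compactness. It induces the same outer automorphism of $\Pi$ as $a$, so it lies in the class $a$. By construction $g(\lambda)=a\lambda$ and $g(\mu)=a\mu$. ∎

### 2.3

Next we bound the fragmentation of a homeomorphism which is isotopic to the identity and preserves a filling lamination.

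**Lemma 2.3.1.** *Let $\ell$ be a leaf of a filling lamination $\lambda$. Let $\tau$ be an embedded geodesic arc transverse to $\lambda$, whose interior meets $\lambda$. Every compact segment of $\ell$ lies in a compact segment $I\subset\ell$, with endpoints on $\tau$, such that the complementary regions of $\tau\cup I$ are discs.*

*Proof.* Call two lifts of $\tau$ *adjacent* if some leaf of $\tilde\lambda$ meets both their interiors. Consider the equivalence relation generated by adjacency. By minimality, every leaf of $\tilde\lambda$ meets the interior of a lift of $\tau$, and so determines an equivalence class. By transversality, nearby leaves determine the same class.

Asymptotic leaves also determine the same class, because each half-leaf returns infinitely often to a fixed compact subarc of the interior of $\tau$. Hence all sides of a complementary polygon determine the same class, and we assign this class to the polygon. We obtain a locally constant function on $\mathbb H$. Therefore all lifts of $\tau$ are equivalent.

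Since $\ell$ is dense in $\lambda$, any two adjacent lifts are joined by a lift of $\ell$. So every element of $\pi_1(\Sigma)$, based on $\tau$, is represented by a loop made of finitely many segments of $\tau$ and of $\ell$. Choose $I$, with endpoints on $\tau$, containing the given segment and the segments of $\ell$ needed for a finite generating set.

The connected finite graph $K=\tau\cup I$ then carries all of $\pi_1(\Sigma)$. Hence every simple closed curve disjoint from $K$ bounds a disc, and this disc does not contain $K$. Apply this to the boundary curves of a regular neighbourhood of $K$. ∎

**Proposition 2.3.2.** *Let $\lambda$ be a filling lamination, and let $h$ be a homeomorphism isotopic to the identity with $h(\lambda)=\lambda$. Then $h\in\mathcal P_3$.*

*Proof.* Let $\tilde h$ be the lift of $h$ which commutes with $\Pi$. It moves every point by less than some constant $R$. It permutes the leaves of $\tilde\lambda$, since these are the path components of $\tilde\lambda$. As its displacement is bounded, it preserves every leaf, together with its orientation.

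*A long thin box.* Choose a leaf $\ell$ of $\lambda$ which is not a side of a complementary region, and a point $x\in\ell$. Let $\sigma\subset\ell$ be the segment of length $2R+4$ centred at $x$. It is embedded, because $\ell$ is simple and not closed. So some neighbourhood of a lift $\tilde\sigma$ projects injectively to $\Sigma$.

The leaf $\ell$ accumulates on itself from both sides. We can therefore choose an arbitrarily short geodesic arc $\tau$, perpendicular to $\ell$ at $x$, which has $x$ in its interior and both endpoints on $\ell$. Let $\tilde\tau$ be its lift through the centre of $\tilde\sigma$.

Let $\tilde Q$ be the quadrilateral whose *long sides* lie on the two leaves through the endpoints of $\tilde\tau$, and whose *short sides* lie on the two perpendiculars to $\tilde\sigma$ at distance $R+1$ from its centre. If $\tau$ is short enough, $\tilde Q$ is defined and projects to an embedded closed disc $Q\subset\Sigma$. Every leaf meeting $\tilde Q$ runs from one short side to the other, and meets $\tilde\tau$ exactly once.

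The arc $\tilde h(\tilde\tau)$ lies between the two leaves containing the long sides. It stays within distance $R$ of $\tilde\tau$, so it lies in $\tilde Q$ and misses the short sides. It meets every leaf through $\tilde Q$ exactly once.

*Reduction to a graph.* Apply Lemma 2.3.1 to a segment of $\ell$ containing both endpoints of $\tau$. We obtain a segment $I$ and a graph $K=\tau\cup I$. Let $J_1,\dots,J_m$ be the leaf segments crossing $Q$ through the points of $I\cap\tau$. They include the long sides of $Q$, and their union contains $I\cap Q$.

The set $I^+=I\cup J_1\cup\dots\cup J_m$ is the segment of $\ell$ obtained by prolonging each end of $I$ to a short side of $Q$. Each prolongation has length greater than $R$. Hence $h(I)\subset I^+$.

The segments $J_i$ cut $Q$ into rectangles, and each of $\tau$ and $h(\tau)$ crosses each rectangle in a single arc. By the Schoenflies theorem, there is a homeomorphism $h_1$ of $Q$ which fixes the short sides pointwise, preserves every $J_i$, and agrees with $h$ on $\tau$.

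Attach to each long side, outside $Q$, a thin triangle which meets $I^+$ only in that side. Extend $h_1$ over the two triangles by coning, and by the identity elsewhere. Then $h_1$ is supported in a disc, and it restricts to an increasing homeomorphism of $I^+$.

The map $h_1^{-1}h$ fixes $\tau$ pointwise. It sends $I$ into $I^+$ by an increasing map which fixes $I\cap\tau$, and in particular the endpoints of $I$. So it fixes every vertex of $K$ and preserves every edge. By Lemma 1.1.2 it lies in $\mathcal P_2$. Hence $h\in\mathcal P_3$. ∎

## §3. Coarse Sections over the Mapping Class Group

In this section we prove Theorems A and B. Fix a filling lamination $\lambda$.

### 3.1

**Theorem 3.1.1 (Existence of a Coarse Section).** *There is a set-theoretic section $s$ of $\mathrm{Diff}^r(\Sigma)\to\mathrm{Mod}(\Sigma)$ with $\|s(a)s(b)s(ab)^{-1}\|\le18$ for all $a,b$.*

*Proof.* By Proposition 2.2.1, each class $a$ contains a homeomorphism $s_0(a)$ which maps $\lambda$ to $a\lambda$. Given $a$ and $b$, the same proposition provides a homeomorphism $g$ in the class $a$ with

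$$g(\lambda)=a\lambda,\qquad g(b\lambda)=ab\lambda.$$

Write

$$s_0(a)s_0(b)s_0(ab)^{-1}=\big(s_0(a)g^{-1}\big)\cdot\big(g\,s_0(b)s_0(ab)^{-1}\big).$$

Both factors are isotopic to the identity. The first preserves $a\lambda$ and the second preserves $ab\lambda$. By Proposition 2.3.2, the product lies in $\mathcal P_6$.

By (S), we can choose a smooth diffeomorphism $s(a)=u_a\,s_0(a)$ with $u_a\in\mathcal U$, for each $a$. Then $s(a)$ lies in the class $a$. The element $s(a)s(b)s(ab)^{-1}$ is a product of conjugates of $u_a$, $u_b$, $s_0(a)s_0(b)s_0(ab)^{-1}$ and $u_{ab}^{-1}$. It therefore lies in $\mathcal P_{15}$, and Lemma 1.2.1 (ii) gives the bound. ∎

### 3.2

**Theorem 3.2.1 (Lifting of Surface Relations).** *If $\prod_{i=1}^h[a_i,b_i]=1$ in $\mathrm{Mod}(\Sigma)$, then there are representatives $A_i,B_i\in\mathrm{Diff}^r(\Sigma)$ with $\|\prod_i[A_i,B_i]\|\le6$.*

*Proof.* Spell the relator as $x_{4h}\cdots x_1$ in the letters $a_i^{\pm1},b_i^{\pm1}$. Put $\lambda_0=\lambda$ and $\lambda_j=x_j\lambda_{j-1}$, so that $\lambda_{4h}=\lambda$.

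Each of the $2h$ formal generators $c$ occurs exactly twice, say as $x_j=c$ and $x_k=c^{-1}$. By Proposition 2.2.1, it has a representative homeomorphism which maps $\lambda_{j-1}$ to $\lambda_j$, and $\lambda_k$ to $\lambda_{k-1}$.

With these choices, the representative of every letter $x_j$ maps $\lambda_{j-1}$ to $\lambda_j$. The product of commutators therefore preserves $\lambda$. It is isotopic to the identity, so it lies in $\mathcal P_3$ by Proposition 2.3.2.

Now approximate the $2h$ representatives by smooth diffeomorphisms in the same classes, so closely that the product of commutators stays in $\mathcal W_3$. Lemma 1.2.1 (ii) gives the bound. ∎

## §4. Applications to Invariant Quasimorphisms

Throughout this section $\Gamma$ is a subgroup of $\mathrm{Mod}(\Sigma)$, and $G$ is its preimage in $\mathrm{Diff}^r(\Sigma)$. All groups are regarded as discrete, and all coefficients are real.

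### 4.1

Let $f\in Q(N)^G$, and put $D=D(f)$.

Every compactly supported $C^r$ diffeomorphism of $\mathbb R^2$ is a product of at most two commutators of such diffeomorphisms (cf. [Burago-Ivanov-Polterovich] for $r=\infty$, and [Mather] for $r=0$). Hence $f$ is bounded on the maps supported in discs. By homogeneity it vanishes on them. It follows that

$$|f(x)|\le 5D\qquad\text{whenever }\|x\|\le 6. \tag{4.1}$$

Theorem 3.1.1 already shows that $x\,s(a)\mapsto f(x)$, for $x\in N$ and $a\in\Gamma$, is a quasimorphism on $G$ whose homogenisation extends $f$. To obtain the optimal defect we use Theorem 3.2.1. We combine it with the description of 2-chains by surfaces and with the Hahn–Banach theorem, as in the proof of Bavard duality (cf. [Bavard] and [Calegari]).

Let $C_n(G)$ be the vector space with basis $G^n$, with its $\ell^1$-norm $|\cdot|_1$. Let $\partial:C_2(G)\to C_1(G)$ be given by $\partial(g,h)=(g)+(h)-(gh)$. Extend $f$ linearly to $C_1(N)$, and put

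$$Z=\{A\in C_2(G):\ \partial A\in C_1(N)\}.$$

**Lemma 4.1.1.** *We have $|f(\partial A)|\le D\,|A|_1$ for all $A\in Z$.*

*Proof.* The space $Z$ is defined by linear equations with integer coefficients. By rational approximation and scaling, we may assume

$$A=\sum_{j=1}^{|A|_1}\varepsilon_j\,(g_j,h_j),\qquad \varepsilon_j=\pm1.$$

*The surface.* For each $j$ take a triangle with vertices $0,1,2$, oriented according to $\varepsilon_j$. Label its directed edges $01$, $12$, $02$ by $g_j$, $h_j$, $g_jh_j$, and give them the signs $\varepsilon_j$, $\varepsilon_j$, $-\varepsilon_j$.

Each label outside $N$ occurs equally often with both signs. Pair these occurrences, and glue the paired edges so that their directions agree. We obtain a compact oriented surface. Each edge $e$ has a label $g_e\in G$, and $g_e\in N$ if $e$ lies in the boundary.

For a component $T$, let $|T|$ be its number of triangles, and let $f(\partial T)$ be the signed sum of the numbers $f(g_e)$ over its boundary edges. Then $f(\partial A)=\sum_Tf(\partial T)$. It suffices to prove

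$$|f(\partial T)|\le D\,|T|. \tag{4.2}$$

Cap each boundary circle of $T$ with a disc, to obtain a closed surface $\hat T$. The images of the labels $g_e$ in $\Gamma$ form a 1-cocycle on $\hat T$; that is, their product around each 2-cell is trivial.

*Lifting the cocycle.* We claim that there are elements $s_e\in g_eN$ with the following properties.

(a) We have $s_e=1$ for every boundary edge $e$ of $T$.

(b) We have $s_{01}s_{12}s_{02}^{-1}=1$ for all triangles but at most one. For the exceptional triangle, $\|s_{01}s_{12}s_{02}^{-1}\|\le6$.

(c) If $\hat T$ is a sphere, there is no exceptional triangle.

Suppose first that $\hat T$ has positive genus, and remove one open triangle. The fundamental group of the remaining complex is free on standard generators, and the boundary of the triangle is conjugate to the product of their commutators, up to inversion. By Theorem 3.2.1, the holonomy of our cocycle lifts to a homomorphism from this free group to $G$ which sends the boundary to an element of norm at most 6.

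Represent this homomorphism by a $G$-valued cocycle $(s_e)$. Its image in $\Gamma$ is cohomologous to the given cocycle. After modifying it by a suitable $G$-valued function on the vertices, we have $s_e\in g_eN$ for all $e$. Such a modification only conjugates the product around each 2-cell, so (b) holds.

If $\hat T$ is a sphere, the given cocycle is a coboundary, and it lifts to a $G$-valued coboundary. This gives (c).

In both cases, the elements $s_e$ along a boundary circle of $T$ lie in $N$, and their product is trivial because the circle bounds a cap. The boundary circles are disjoint. So a further modification, by an $N$-valued function on their vertices, achieves (a). This proves the claim.

*The estimate.* Put $n_e=g_es_e^{-1}\in N$. In each triangle,

$$n_{02}=n_{01}\cdot(s_{01}n_{12}s_{01}^{-1})\cdot(s_{01}s_{12}s_{02}^{-1}).$$

Since $f$ is $G$-invariant, the number $f(n_{01})+f(n_{12})-f(n_{02})$ has absolute value at most $D$ for a non-exceptional triangle. By (4.1), it has absolute value at most $7D$ for the exceptional one.

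Add these numbers with the signs $\varepsilon_j$. The interior edges cancel, and by (a) the sum equals $f(\partial T)$. If $\hat T$ is a sphere, this proves (4.2). Otherwise it gives

$$|f(\partial T)|\le D|T|+6D.$$

In the second case, $\hat T$ has a connected covering of every degree $d$. Pull back the cells, labels and signs to such a covering, and apply the same argument there. Since the constant in Theorem 3.2.1 does not depend on $h$, we obtain

$$d\,|f(\partial T)|\le d\,D|T|+6D.$$

Dividing by $d$ and letting $d\to\infty$ proves (4.2). ∎

**Theorem 4.1.2 (Extension of Invariant Quasimorphisms).** *There is a quasimorphism $\hat f$ on $G$ with $\hat f|_N=f$ and $D(\hat f)=D(f)$. Its homogenisation also extends $f$, and has defect at most $2D(f)$.*

*Proof.* By Lemma 4.1.1 and the Hahn–Banach theorem, the functional $A\mapsto f(\partial A)$ on $Z$ extends to a functional $c$ on $C_2(G)$ of norm at most $D$.

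We have $\ker\partial\subset Z$, and $c$ vanishes on $\ker\partial$. Hence $c=\hat f\circ\partial$ for a linear functional $\hat f$ on $\partial C_2(G)$. By construction, $\hat f$ agrees with $f$ on $\partial C_2(G)\cap C_1(N)$. So $\hat f$ and $f$ have a common linear extension to $C_1(G)$, which we again denote by $\hat f$.

As a function on $G$, it restricts to $f$ and satisfies

$$|\hat f(g)+\hat f(h)-\hat f(gh)|=|c(g,h)|\le D.$$

Thus $D(\hat f)=D$. The homogenisation $g\mapsto\lim_n\hat f(g^n)/n$ restricts to $f$, because $f$ is homogeneous. Its defect is at most $2D$ (cf. [Calegari], Lemma 2.58). ∎

The sequence $0\to Q(\Gamma)\to Q(G)\to Q(N)^G$ is exact for every group extension (cf. [KKMMM]). So Theorem 4.1.2 proves Theorem C.

### 4.2

We prove Theorem D (i). We use the following results.

The *fine curve graph* $X$ has as vertices the essential simple closed curves of class $C^r$ in $\Sigma$, and two curves are adjacent if they are disjoint. It is Gromov hyperbolic, and some element of $N$ acts on it as a hyperbolic isometry (cf. [Bowden-Hensel-Webb], and [BHMMW] for $r=0$). Taking isotopy classes defines an equivariant 1-Lipschitz map $\pi$ from $X$ to the usual curve graph, on which pseudo-Anosov classes act as hyperbolic isometries (cf. [Masur-Minsky]).

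Let a group $H$ act on a hyperbolic graph. For hyperbolic elements $n,n'$, write $n\sim n'$ if arbitrarily long segments of a quasi-axis of $n$ can be moved by elements of $H$ into the $B$-neighbourhood of a quasi-axis of $n'$, with matching orientations. Here $B$ depends only on the hyperbolicity constant and the quasi-geodesic constants.

Suppose that $n,n'$ have no common endpoint at infinity, and that $n\not\sim n'$. Then the restrictions of the elements of $Q(H)$ to the subgroup $\langle n,n'\rangle$ span an infinite dimensional space. This is what the proof of [Bestvina-Fujiwara], Theorem 1, establishes (cf. loc. cit., Propositions 2 and 5).

**Proposition 4.2.1.** *The space $Q(N)^G$ is infinite dimensional.*

*Proof.* It suffices to treat $G=\mathrm{Diff}^r(\Sigma)$. Let $g\in G$ represent a pseudo-Anosov class, and fix a vertex $x\in X$. Since $\pi$ is Lipschitz, $g$ is a hyperbolic isometry of $X$. Let $g^\pm$ be its endpoints at infinity.

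Projecting to the curve graph shows that the $G$-orbits of $g^+$ and $g^-$ are infinite. If the normal subgroup $N$ fixed one of these two points, it would fix its whole orbit. This is impossible, because $N$ contains a hyperbolic element. A group is not the union of two proper subgroups, so there is $t\in N$ with $tg^+\ne g^+$ and $tg^-\ne g^-$.

Consequently, the two sequences

$$\dots,\ g^{\pm2}x,\ g^{\pm1}x,\ x,\ tx,\ tg^{\pm1}x,\ tg^{\pm2}x,\ \dots$$

are quasi-geodesics. Put $n_k=g^k\,t\,g^{-k}\,t\in N$. Let $\gamma_k$ be the $n_k$-invariant sequence of translates of $x$ obtained by reading this word periodically.

Any $k$ consecutive terms of $\gamma_k$ form a translate of a part of one of the two sequences above. By the local-to-global principle, $\gamma_k$ is a quasi-geodesic for all large $k$, with constants independent of $k$. Thus $n_k$ is hyperbolic, with quasi-axis $\gamma_k$.

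The group $N$ acts trivially on the curve graph. So each period of $\gamma_k$ projects onto the same set $\{\pi(g^jx):0\le j\le k\}$. The diameter $d_k$ of this set tends to infinity with $k$.

If $n_l\sim n_k^{\pm1}$, then $d_l\le d_k+2B$, where $B$ is independent of $k$ and $l$. Fix a large $k$, and then take $l$ so large that this inequality fails. Then $n_l\not\sim n_k^{\pm1}$. In particular $n_l$ and $n_k$ have no common endpoint at infinity.

The result of Bestvina and Fujiwara now shows that the image of $Q(G)\to Q(N)^G$ is infinite dimensional. ∎

### 4.3

It remains to prove Theorem D (ii) and (iii).

**Corollary 4.3.1.** *We have $\mathrm{scl}_G(x)\le\mathrm{scl}_{G,N}(x)\le2\,\mathrm{scl}_G(x)$ for all $x\in N$.*

*Proof.* The group $N$ is perfect, so both lengths are defined on $N$. The first inequality is immediate. The duality theorems of [Bavard] and [KKMM] state that

$$\mathrm{scl}_G(x)=\sup_{F\in Q(G)}\frac{|F(x)|}{2D(F)},\qquad \mathrm{scl}_{G,N}(x)=\sup_{f\in Q(N)^G}\frac{|f(x)|}{2D(f)},$$

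where the suprema are taken over quasimorphisms of non-zero defect. The second inequality now follows from Theorem 4.1.2. ∎

**Corollary 4.3.2.** *Assume $r=0$. Then $H^2_b(G)\to H^2_b(N)^G$ is surjective, and $H^3_b(\Gamma)\to H^3_b(G)$ is injective.*

*Proof.* The topological group $\mathrm{Homeo}_0(\Sigma)$ is weakly contractible (cf. [Hamstrom]). By the Mather–Thurston theorem, it is therefore acyclic as a discrete group (cf. [Thurston]). Hence the coboundary map $Q(N)\to H^2_b(N)$ is a $G$-equivariant isomorphism, and the first assertion follows from Theorem 4.1.2.

The second assertion then follows from the exact sequence

$$H^2_b(G)\to H^2_b(N)^G\to H^3_b(\Gamma)\to H^3_b(G)$$

(cf. [Bouarich], and [Monod], Chapter 12). ∎
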